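\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\bar\partial}
\def\C{{\mathbb C}}
\def\eps{\epsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[]{The sharp Ohsawa-Takegoshi theorem from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Ohsawa-Takegoshi extension theorem with sharp constant, in the
form stated by Berndtsson and Lempert, by minimizing an explicit quadratic
functional and applying H\"ormander's estimate once.
\end{abstract}
\maketitle

\section{Introduction}

Ohsawa, \cite{Ohsawa}, observed that the best constant in the
Ohsawa-Takegoshi extension theorem, \cite{OT}, is tied to a conjecture of
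Suita, \cite{Suita}, on Bergman kernels of plane domains. The constant was
found by B\l ocki, \cite{Blocki}, and in great generality by Guan and Zhou,
\cite{GZ}, using refined $\dbar$-estimates with weights that solve a system of
differential equations. Berndtsson and Lempert, \cite{BL}, deduced the sharp
theorem instead from the positivity of direct image bundles, \cite{B2}, through
a monotonicity property of dual norms. Their limiting argument was shortened by
Hosono, \cite{Hosono}, following McNeal and Varolin, \cite{MV}; see also
\cite{NW}. More recently Takakura, \cite{T1}, building on Albesiano,
\cite{Albesiano}, derived sharp extension from a sharp division theorem, which
in turn rests on a twisted $\dbar$-estimate and Skoda's inequality.

The purpose of this note is to show that H\"ormander's original estimate, for a
single smooth weight, is enough. We minimize a quadratic functional on the
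Bergman space. The Euler equation says that a certain function is orthogonal to
all holomorphic functions, and H\"ormander's estimate for that function is,
after rearrangement, the inequality we need. There is no twisted estimate,
curvature formula, duality or monotonicity argument, and the $\dbar$-equation
involves no cut-off function and hence no error term. Apart from H\"ormander's
theorem we use only Cartan's theorems, to have some extension to start from and
some equations for the submanifold.

Several ingredients have a history. The device of moving a factor between a
function and a weight, so as to preserve orthogonality, is due to Berndtsson
and Charpentier, \cite{BC}, and was brought to the extension problem by Chen,
\cite{Chen}, and B\l ocki, \cite{Blocki}. Weights made of small powers of a
defining function occur in \cite{B1}, and our auxiliary function $S$ tends, as
$\eps\to0$, to the function $e^t-1-t$ of \cite{Blocki}. The statement of
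Lemma~\ref{main} is essentially Guan's inequality from \cite{Guan}. Guan
obtains it from the sharp $\dbar$-estimates of Guan and Zhou by a differential
inequality for minimal integrals, and Takakura, \cite{T2}, obtains it, with a
weight, from his division theorem. What we believe to be new is the direct
proof of this lemma, which carries all the weight of the argument.

In section 2 we introduce the two tools of the proof and try them on Suita's
conjecture. Section 3 contains the proof of the main theorem of \cite{BL},
followed by the two variants of it given in that paper.

\section{Suita's conjecture}

The first tool is H\"ormander's theorem, \cite{Hormander}, in the following
standard form, see \cite{Demailly}. Let $\Phi$ be smooth and plurisubharmonic
in a bounded pseudoconvex domain $\Omega$, and let $\alpha$ be a smooth
$\dbar$-closed $(0,1)$-form with $i\bar\alpha\wedge\alpha\leq H\,i\ddbar\Phi$,
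where $H\geq0$ is continuous and $\int_\Omega He^{-\Phi}<\infty$. Then
$\dbar v=\alpha$ has a solution with
$\int_\Omega|v|^2e^{-\Phi}\leq\int_\Omega He^{-\Phi}$. (If $\Phi$ is strictly
plurisubharmonic, the condition says that $|\alpha|^2_{i\ddbar\Phi}\leq H$. In
general, add $\delta|z|^2$ to $\Phi$ and let $\delta\to0$.) If
$u\in L^2(e^{-\Phi})$ solves $\dbar u=\alpha$ and is orthogonal to the
holomorphic functions in $L^2(e^{-\Phi})$, then it is the solution of least
norm, so
\begin{equation}\label{hor}
\int_\Omega|u|^2e^{-\Phi}\leq\int_\Omega He^{-\Phi}.
\end{equation}

The second tool is a convex function. Fix $0<\eps<1$ and put, for $t<0$,
$$
\rho(t)=e^{\eps t}-e^t,\qquad S(t)=\int_t^0\rho(s)\,ds,\qquad\gamma=-\log S.
$$
Then $\gamma'=\rho/S>0$. Since $\log\rho=\eps t+\log(1-e^{(1-\eps)t})$ is
concave, $\rho'/\rho$ is decreasing, and therefore
$$
-\rho(t)=\int_t^0\rho'(s)\,ds\leq\frac{\rho'(t)}{\rho(t)}\,S(t).
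$$
Thus $\gamma''=(\rho^2+\rho'S)/S^2\geq0$. Moreover $\gamma'e^{-\gamma}=\rho$ and
$(\gamma'^2-\gamma'')e^{-\gamma}=-\rho'=(1-\eps)e^t-\eps\rho$, that is
\begin{equation}\label{id}
\gamma'e^{-t-\gamma}=e^{-(1-\eps)t}-1,\qquad
(\gamma'^2-\gamma''+\eps\gamma')\,e^{-t-\gamma}=1-\eps.
\end{equation}

The rest of this section is an illustration and is not needed later. Let
$D\ni0$ be a smoothly bounded plane domain, with Green's function
$G(z)=\log|z|^2-c_D+o(1)$ at the origin. Suita's conjecture amounts to the
existence of a holomorphic $F$ with $F(0)=1$ and $\int_D|F|^2\leq\pi e^{c_D}$.
Take a domain $\Omega\Subset D$ containing $0$, put $\Phi=G+\gamma(G)$, and let
$F$ minimize
$$
\int_\Omega|F|^2\big(e^{-(1-\eps)G}-1\big)=\int_\Omega\gamma'(G)|F|^2e^{-\Phi}
$$
among holomorphic functions with $F(0)=1$. As $e^{-\Phi}$ is comparable to
$|z|^{-2}$, the holomorphic functions in $L^2(\Omega\setminus\{0\},e^{-\Phi})$
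vanish at $0$. They are therefore admissible variations of $F$, so
$u=\gamma'(G)F$ is orthogonal to them. Now \eqref{hor}, on
$\Omega\setminus\{0\}$, gives
$$
\int_\Omega\gamma'(G)^2|F|^2e^{-\Phi}\leq\int_\Omega\gamma''(G)|F|^2e^{-\Phi},
$$
where both sides are finite since $\gamma'(G)$ and $\gamma''(G)$ are
$O(|z|^{2\eps})$. Using \eqref{id}, and then comparing $F$ with the constant
$1$, we get
$$
(1-\eps)\int_\Omega|F|^2\leq\eps\int_\Omega|F|^2\big(e^{-(1-\eps)G}-1\big)
\leq\eps\int_De^{-(1-\eps)G}.
$$
The last expression tends to $\pi e^{c_D}$ as $\eps\to0$, and a normal family
argument, with $\Omega$ increasing to $D$, proves the conjecture.

\section{The extension theorem}

Let $D\subset\C^n$ be a pseudoconvex domain, $V$ a closed complex submanifold
of $D$ of codimension $k\geq1$, and $\phi$ a plurisubharmonic function in $D$.
Integrals are taken with respect to euclidean volume, $d_V$ is the distance to
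$V$, and $\sigma_k$ is the volume of the unit ball in $\C^k$. Let $G$ be a
negative plurisubharmonic function in $D$ such that near each point of $V$
\begin{equation}\label{green}
\log d_V^2-B\leq G\leq\log d_V^2+A.
\end{equation}
Here $B$ is a continuous function in $D$, and the constant $A$ may depend on
the point. The following is Theorem 3.1 of \cite{BL}.

\begin{thm}\label{ot}
Every holomorphic function $f$ on $V$ with $\int_V|f|^2e^{-\phi+kB}<\infty$ has
a holomorphic extension $F$ to $D$ such that
$$
\int_D|F|^2e^{-\phi}\leq\sigma_k\int_V|f|^2e^{-\phi+kB}.
$$
\end{thm}

We argue as in section 2, with $kG$ in place of the Green's function and an
arbitrary extension $h$ of $f$ in place of the constant $1$. In order to work
with smooth weights only, we do not impose the constraint $F=h$ on $V$, but add
a multiple of $|F-h|^2$ to the integrand. The constraint will reappear in the
limit. Thus $V$ plays no role in the main lemma.

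\begin{lma}\label{main}
Let $\phi$ and $\psi$ be plurisubharmonic in $D$, with $\phi$ smooth and
$\psi<0$, and let $h$ be holomorphic in $D$. Let $\Omega\Subset D$ be a
pseudoconvex domain, let $0<\eps<1$, and suppose that
$$
M:=\int_\Omega|h|^2e^{-\phi-(1-\eps)\psi}<\infty.
$$
Then there is a holomorphic function $F$ in $\Omega$ with
$$
\int_\Omega|F|^2e^{-\phi}\leq\frac{\eps M}{1-\eps}
\qquad\text{and}\qquad\int_\Omega|F-h|^2e^{-\psi}<\infty.
$$
\end{lma}

\begin{proof}
Suppose first that $\psi$ is smooth near $\bar\Omega$, so that all the weights
below are bounded. Write $\gamma',\gamma''$ for $\gamma'(\psi),\gamma''(\psi)$
and put $\Phi=\phi+\psi+\gamma(\psi)$. Then
\begin{equation}\label{curv}
i\ddbar\Phi\geq\gamma''\,i\partial\psi\wedge\dbar\psi.
\end{equation}
Let $F$ minimize
$$
J(F)=\int_\Omega\big(\gamma'|F|^2+\eps|F-h|^2\big)e^{-\Phi}
$$
over the space $A^2(\Omega)$ of square integrable holomorphic functions. (The
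minimizer is the projection of $\eps h/(\gamma'+\eps)$ to $A^2(\Omega)$ for the
weight $(\gamma'+\eps)e^{-\Phi}$.) The Euler equation says that
$$
u=\gamma'F+\eps(F-h)
$$
is orthogonal to $A^2(\Omega)$ in $L^2(e^{-\Phi})$. Since
$\dbar u=\gamma''F\,\dbar\psi$, \eqref{curv} shows that \eqref{hor} holds with
$H=\gamma''|F|^2$. In addition $u$ is orthogonal to $F-h$, so
$$
\int_\Omega\gamma'^2|F|^2e^{-\Phi}
=\int_\Omega\big(|u|^2+\eps^2|F-h|^2\big)e^{-\Phi}
\leq\int_\Omega\big(\gamma''|F|^2+\eps^2|F-h|^2\big)e^{-\Phi}.
$$
Add $\int_\Omega(\eps\gamma'-\gamma'')|F|^2e^{-\Phi}$ to both sides. By the
second identity in \eqref{id} the result is
$$
(1-\eps)\int_\Omega|F|^2e^{-\phi}\leq\eps J(F),
$$
and by the first identity $J(F)\leq J(h)\leq M$. Hence
\begin{equation}\label{two}
(1-\eps)\int_\Omega|F|^2e^{-\phi}\leq\eps M,\qquad
\eps\int_\Omega|F-h|^2S(\psi)e^{-\phi-\psi}\leq M.
\end{equation}

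For general $\psi$, convolution gives smooth negative plurisubharmonic
functions $\psi_j$ decreasing to $\psi$ near $\bar\Omega$. As $\psi_j\geq\psi$,
the corresponding functions $F_j$ satisfy \eqref{two}, with $\psi_j$ in place
of $\psi$ and with the same $M$. Also
$S(\psi_j)\geq S(\max_{\bar\Omega}\psi_1)>0$. A subsequence of $F_j$ converges
locally uniformly, and by Fatou's lemma the limit has both properties.
\end{proof}

The constant $\sigma_k$ comes from polar coordinates in $\C^k$, which give
\begin{equation}\label{polar}
\eps\int_{|\nu|<r}|\nu|^{-2k(1-\eps)}\,d\nu=\sigma_kr^{2k\eps}.
\end{equation}

\begin{lma}\label{tube}
Suppose that $G$ is locally bounded in $D\setminus V$, and let $\chi\geq0$ be
continuous with compact support in $D$. Then
$$
\limsup_{\eps\to0}\ \eps\int_D\chi e^{-(1-\eps)kG}\leq\sigma_k\int_V\chi e^{kB}.
$$
\end{lma}

\begin{proof}
Let $W\Subset V$ be a neighbourhood in $V$ of $V\cap\supp\chi$. Consider the
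tube of points $x+\nu$ with $x\in W$, $\nu$ normal to $V$ at $x$, and
$|\nu|<r$. For small $r$ this representation is unique, $d_V(x+\nu)=|\nu|$, and
the volume element is $(1+O(r))\,d\nu\,dx$. On the part of $\supp\chi$ outside
the tube $G$ is bounded, so this part contributes $O(\eps)$. Given $\eta>0$,
\eqref{green} and uniform continuity show that, for small $r$ and $\eps$, the
integral over the tube is at most
$$
\int_W\big(\chi e^{kB}+\eta\big)\,dx\int_{|\nu|<r}|\nu|^{-2k(1-\eps)}\,d\nu.
$$
Apply \eqref{polar}, and let first $\eps$ and then $\eta$ tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ot}]
Denote the right hand side of the desired estimate by $I$, and let $h$ be any
holomorphic extension of $f$ to $D$; it exists by Cartan's theorem B.

Assume to begin with that $\phi$ is smooth and that $G$ is locally bounded off
$V$, and let $\Omega\Subset D$ be pseudoconvex. Choose a continuous function
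$0\leq\theta\leq1$ with compact support in $D$ and equal to $1$ on $\Omega$.
Lemma~\ref{main} with $\psi=kG$, and Lemma~\ref{tube} with
$\chi=\theta|h|^2e^{-\phi}$, give holomorphic functions $F_\eps$ in $\Omega$
such that
$$
\limsup_{\eps\to0}\int_\Omega|F_\eps|^2e^{-\phi}\leq I,\qquad
\int_\Omega|F_\eps-h|^2e^{-kG}<\infty.
$$
Since $e^{-kG}\geq e^{-kA}d_V^{-2k}$ is not integrable near any point of $V$,
we have $F_\eps=f$ on $V\cap\Omega$. A limit of a sequence of the $F_\eps$ is
then an extension $F$ of $f|_{V\cap\Omega}$ with
$\int_\Omega|F|^2e^{-\phi}\leq I$.

In general, exhaust $D$ by pseudoconvex domains $D_j\Subset D_{j+1}$, and let
$\phi_j$ be smooth plurisubharmonic functions on $D_{j+1}$ decreasing to
$\phi$. Replacing $\phi$ by $\phi_j$ can only decrease $I$. By Cartan's
theorems $V\cap D_{j+1}$ is the zero set in $D_{j+1}$ of a holomorphic map
$g:D\to\C^N$, which we scale so that $|g|<1$ on $D_{j+1}$. There
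$\max(G,\log|g|^2)$ is negative, plurisubharmonic and locally bounded off $V$,
and it satisfies \eqref{green} with the same $B$. The case already treated,
applied to $D_j\Subset D_{j+1}$, gives extensions $F_j$ to $D_j$ with
$\int_{D_j}|F_j|^2e^{-\phi_j}\leq I$. The theorem follows from Montel's theorem
and Fatou's lemma.
\end{proof}

\subsection{The adjoint formulation}
The same proof applies to forms of top degree. We put $c_m=2^{-m}i^{m^2}$, so
that $c_m\,dz\wedge d\bar z$ is Lebesgue measure on $\C^m$.

\begin{thm}
Let $V\neq\emptyset$ be the zero set of a holomorphic map $g:D\to\C^k$ with
$|g|\leq1$, such that $dg=dg_1\wedge\dots\wedge dg_k$ has no zeros on $V$. Let
$\phi$ be plurisubharmonic in $D$, and let $f$ be a holomorphic $(n-k,0)$-form
on $V$ for which the right hand side below is finite. Then there is a
holomorphic $(n,0)$-form $F$ in $D$, equal to $f\wedge dg$ along $V$, with
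$$
\int_Dc_nF\wedge\bar F\,e^{-\phi}\leq\sigma_k\int_Vc_{n-k}f\wedge\bar f\,e^{-\phi}.
$$
\end{thm}

\begin{proof}
Identify $(n,0)$-forms with their coefficients, let $h$ be any holomorphic
$(n,0)$-form equal to $f\wedge dg$ along $V$, and take $G=\log|g|^2$, which is
negative by the maximum principle. For continuous $\chi$ with compact support,
$$
\lim_{\eps\to0}\eps\int_D\chi\,|g|^{-2k(1-\eps)}c_nh\wedge\bar h
=\sigma_k\int_V\chi\,c_{n-k}f\wedge\bar f.
$$
Indeed, this is a local statement, and it reduces to \eqref{polar} when
$g_1,\dots,g_k$ are among the coordinates. Use it instead of Lemma~\ref{tube}
in the proof of Theorem~\ref{ot}.
\end{proof}

\subsection{A more general version}
The last theorem of \cite{BL} allows $G$ to have a plurisubharmonic upper bound
instead of being negative. It is proved there by passing to a Hartogs domain.
Here it is enough to change two constants in the definition of $\gamma$.

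\begin{thm}
Let $G$, $w$ and $\phi$ be plurisubharmonic in $D$. Suppose that $G$ satisfies
\eqref{green}, that $G<w$, and that $i\ddbar\phi\geq\delta\,i\ddbar w$ for some
$\delta>0$. Then every holomorphic $f$ on $V$ with
$\int_V|f|^2e^{-\phi+kB}<\infty$ has a holomorphic extension $F$ to $D$ with
$$
\int_D|F|^2e^{-\phi-kw}\leq(1+k/\delta)\,\sigma_k\int_V|f|^2e^{-\phi+kB}.
$$
\end{thm}

\begin{proof}
Put $\kappa=k/\delta$ and, for $t\leq0$,
$$
\rho=(1+\kappa)e^{\eps t}-e^t,\qquad S=\kappa^2+\int_t^0\rho,\qquad\gamma=-\log S.
$$
The second identity in \eqref{id} still holds. The function $q=\rho'/\rho$ is
still decreasing, so $q\geq q(0)\geq-1/\kappa$ and
$$
\kappa-\rho=\int_t^0\rho'\leq q\,(S-\kappa^2)\leq qS+\kappa.
$$
Hence $\gamma''\geq0$, and $0<\gamma'\leq\gamma'(0)=\delta/k$. If $\phi$, $w$
and $G$ are smooth, let $\psi=k(G-w)$ and $\Phi=\phi+kG+\gamma(\psi)$. Then
\eqref{curv} holds, because $i\ddbar\phi\geq k\gamma'\,i\ddbar w$. The proof of
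Lemma~\ref{main} now gives, in place of \eqref{two},
$$
(1-\eps)\int_\Omega|F|^2e^{-\phi-kw}\leq\eps M,\qquad
\eps\kappa^2\int_\Omega|F-h|^2e^{-\phi-kG}\leq M,
$$
where
$$
M=(1+\kappa)\int_\Omega|h|^2e^{-\phi-\eps kw-(1-\eps)kG}\geq J(h).
$$
We take the same three limits as before. First, with $\phi$ and $w$ smooth, the
regularizations of $G$ are eventually less than $w$ on $\bar\Omega$, by
compactness, so these inequalities persist for singular $G$. Next, as
$\eps\to0$, the factor $e^{-\eps kw}$ tends to $1$ uniformly on $\Omega$ and
Lemma~\ref{tube} applies, since its proof does not use the sign of $G$.
Finally, in the exhaustion we convolve $\phi$ and $w$ with the same kernel,
which preserves the hypotheses, and scale $g$ so that $\log|g|^2<w_j$ on
$D_{j+1}$.
\end{proof}

\end{document}
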